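\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ii}{{\rm i}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\reg}{{\rm reg}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Elliptic genera and resolutions of real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Libgober states that the elliptic genus of an oriented real
log-terminal pair is independent of the resolution, and that all crepant
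resolutions of a real variety have the same Ochanine genus. We give a short
proof of the first assertion for log resolutions over $\RR$, using neither
theta function identities nor weak factorization. We also show that the
theorem is false without a restriction on the resolutions: a Gorenstein
fourfold has two crepant resolutions whose real loci have signatures $0$
and $2$.
\end{abstract}

\maketitle

\section*{Introduction}

The elliptic genus of a complex log-terminal pair is computed on a
resolution. L.~Borisov and A.~Libgober showed that the choice of resolution
does not matter, by combining a push-forward formula for blow-ups with the
weak factorization theorem (cf.\ \cite{BL}, \cite{BL2}, \cite{AKMW}).
B.~Totaro identified the quotient of the oriented cobordism ring by real and
complex flops with the image of the Ochanine genus, and proposed extending
this genus to singular real spaces (cf.\ \cite{Totaro}, and \cite{McTague} for
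the unoriented case).

Such an extension is the main result on real varieties in \cite{L}. Theorem
3.7 of that paper makes two assertions about oriented real varieties:
\begin{enumerate}
\item[(a)] the elliptic genus of a resolution of a $\QQ$-Gorenstein
log-terminal pair does not depend on the resolution;
\item[(b)] the real loci of any two crepant resolutions have the same Ochanine
genus.
\end{enumerate}
The argument in \cite{L}, the only one known to us, applies the push-forward
formula to the square root of the elliptic class under one blow-up. This leaves
two gaps. Push-forward is not multiplicative, so the formula does not pass to
square roots. Also, a chain of blow-ups joining two oriented resolutions may
have real centers of even codimension, and then the orientation does not lift.

In fact \emph{the theorem cannot be proved in the generality in which it is
stated}. Assertion (b) is false. Assertion (a) is false if the divisors are
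required to have simple normal crossings only after complexification. We prove
(a) for all log resolutions over $\RR$, in the usual scheme-theoretic sense,
with no further condition on the pair. This gives (b) for crepant resolutions
of that type. For such resolutions all Pontryagin numbers of the real locus
turn out to be invariant as well.

The proof consists of two observations. First, a finite cover of the real locus
of a resolution can be pushed off the exceptional divisor, which therefore
contributes nothing. Second, the real points of the singular set have too small
a dimension to carry a middle-degree intersection cohomology class. Together
they express the genus as an integral over an open set common to the two
resolutions. Apart from resolution of singularities, the only deep input is
that the intersection complex of a complex variety splits off from the direct
image under any resolution. For a single blow-up, the first observation is
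enough.

Moving a real cycle along $\sqrt{-1}$ times a vector field is a classical
device (cf.\ \cite{Arnold}, \cite{Finashin}). The covering we use is close to
the corner compactification of C.~McCrory and A.~Parusi\'nski \cite{MP}.
J.~van Hamel \cite{vH} studied real loci through the mod $2$ intersection
complex of the complexification, and C.~Hone \cite{Hone} compares real
resolutions through a common direct summand, also mod $2$.

Section \ref{sec:def} contains the definitions, section \ref{sec:proof} the
proof, and section \ref{sec:counter} the counterexamples. The last two can be
read independently. The part of \cite{L} on quasi-Jacobi forms is not affected
and is not discussed here.

\section{Elliptic genus of real pairs}\label{sec:def}

\subsection{Real varieties and their resolutions}

By a \emph{real variety} we mean a geometrically integral quasi-projective
scheme $X$ over $\RR$ with $X(\RR)$ compact. Compactness is needed for the genus
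to be defined. We write $n=\dim X$, and $X_{\reg}$ for the smooth locus.
Cohomology has rational coefficients unless others are indicated.

A \emph{resolution} is a projective birational morphism $\pi\colon Y\to X$ over
$\RR$ with $Y$ smooth. Its \emph{exceptional set} is the set where $\pi$ is not
a local isomorphism. It is \emph{oriented} if the closed $n$-manifold $Y(\RR)$
is oriented. Two resolutions are \emph{compatibly oriented} if they induce the
same orientation of $U(\RR)$ for some dense Zariski open $U\subset X$ over which
both are isomorphisms. This holds when both respect a given orientation of
$X_{\reg}(\RR)$.

\begin{dfn}
A \emph{simple normal crossing divisor over $\RR$} is a union
$E=E_1\cup\dots\cup E_r$ of smooth divisors, each defined over $\RR$, such that
at every point the local equations of the $E_j$ through that point have linearly
independent differentials. A resolution is a \emph{log resolution over $\RR$} if
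its exceptional set is contained in such a divisor.
\end{dfn}

Hironaka's theorem \cite{Hironaka}, applied over the field $\RR$, produces
resolutions of this type. In the real plane, $xy=0$ is a simple normal crossing
divisor over $\RR$, whereas $x^2+y^2=0$ becomes one only over $\CC$.

\subsection{The genus}

Let $\theta(z)=\theta(z,\tau)$ be the odd Jacobi theta function and
$q=e^{2\pi\ii\tau}$. For $a\ne0$ consider the following power series in $x$,
both with constant term $1$:
\[
Q_z(x)=\frac{\frac{x}{2\pi\ii}\,\theta(\frac{x}{2\pi\ii}-z)\,\theta'(0)}
{\theta(-z)\,\theta(\frac{x}{2\pi\ii})},
\qquad
F_{a,z}(x)=\frac{\theta(\frac{x}{2\pi\ii}-az)\,\theta(-z)}
{\theta(\frac{x}{2\pi\ii}-z)\,\theta(-az)}.
\]

\begin{dfn}[cf.\ {\cite[Definition 3.5]{L}}]
Let $Y$ be a smooth real variety with $Y(\RR)$ oriented, and let $x_l$ be the
Chern roots of $Y_{\CC}$. Let $\Delta=\sum(1-a_k)\Delta_k$, where the $\Delta_k$
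are distinct prime divisors on $Y_{\CC}$ with classes $d_k\in H^2(Y(\CC))$.
Put\footnote{This is the sign convention of \cite[Section 1]{L}. In
\cite[Definition 3.5]{L} the coefficient of $\Delta_k$ is written as $a_k-1$.
Everything below holds with either convention, whenever the series are defined.}
\begin{equation}\label{genus}
\E(Y,\Delta)=\prod_l Q_z(x_l)\prod_k F_{a_k,z}(d_k),
\qquad
\Ell(Y,\Delta;z)=\bigl\langle\sqrt{\E(Y,\Delta)},[Y(\RR)]\bigr\rangle,
\end{equation}
where the square root has constant term $1$. The \emph{Ochanine genus of the
pair} is the value at $z=\frac12$.
\end{dfn}

We keep the variable $z$ because $F_{a,z}$ has a pole at $z=\frac12$ when $a$ is
an even integer.

The series $Q_{1/2}$ is even and defines the Ochanine genus $\varphi$ of
oriented manifolds. The tangent bundle of $Y(\CC)$ restricts to
$TY(\RR)\otimes\CC$ on $Y(\RR)$. Hence
\begin{equation}\label{smooth}
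p_k(Y(\RR))=(-1)^kc_{2k}(Y_{\CC})|_{Y(\RR)},
\qquad
\Ell(Y,0;\tfrac12)=\varphi(Y(\RR)).
\end{equation}
At $q=0$ one has $Q_{1/2}(x)=\frac x2\coth\frac x2=1+\frac{x^2}{12}+\cdots$.
So on $4$-manifolds $\varphi$ is a non-zero multiple of the signature, equal to
$\frac14\sign$ at $q=0$.

\section{Independence of resolution}\label{sec:proof}

\subsection{Moving the real locus off a divisor}

\begin{lemma}\label{push}
Let $Y$ be a smooth real variety and $E\subset Y$ a simple normal crossing
divisor over $\RR$. If $\xi\in H^*(Y(\CC))$ restricts to zero on
$Y(\CC)\setminus E(\CC)$, then it restricts to zero on $Y(\RR)$.
\end{lemma}

\begin{proof}
Put $M=Y(\RR)$. Each $E_j$ gives a real line bundle $L_j$ on $M$ and a section
$s_j$ with zero set $E_j(\RR)$. Let $p\colon\tilde M\to M$ be the $2^r$-sheeted
covering whose fiber over $m$ consists of the choices of orientations of the
lines $L_{1,m},\dots,L_{r,m}$. The bundles $p^*L_j$ are then oriented.

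There is a smooth section $v$ of $p^*TM$ such that, for every $j$, one has
$ds_j(v)>0$ wherever $s_j=0$. Indeed, $v$ exists locally because the $ds_j$ in
question are linearly independent. The condition is convex, so a partition of
unity gives a global $v$. Choose a Riemannian metric on $Y(\CC)$ and, for small
$t$, define
\[
h_t\colon\tilde M\to Y(\CC),\qquad h_t(m)=\exp_{p(m)}\bigl(t\,\ii\,v(m)\bigr).
\]

We claim that the image of $h_t$ misses $E(\CC)$ for small $t>0$. By compactness
it is enough to check this for one $E_j$ near one point $m_0\in\tilde M$. If
$p(m_0)\notin E_j$, it follows by continuity. Otherwise let $f$ be a local
equation of $E_j$ defined over $\RR$, and put $g(m,t)={\rm Im}\,f(h_t(m))$. Then
$g(m,0)=0$ for all $m$ near $m_0$, and $\partial_tg(m_0,0)=df(v(m_0))\ne0$. Hence
$g(m,t)\neq0$ for $(m,t)$ near $(m_0,0)$ with $t>0$. This proves the claim.

For such $t$ we get $p^*(\xi|_M)=h_0^*\xi=h_t^*\xi=0$. Since $p$ is a finite
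covering, $p^*$ is injective on rational cohomology.
\end{proof}

\begin{remark}\label{blowup}
This already settles the case of one blow-up. Let $f\colon Y'\to Y$ be the
blow-up of a smooth center defined over $\RR$, with $Y'$ and $Y$ compatibly
oriented, and let $K_{Y'}+\Delta'=f^*(K_Y+\Delta)$. The classes
$\sqrt{\E(Y',\Delta')}$ and $f^*\sqrt{\E(Y,\Delta)}$ agree off the exceptional
divisor, hence on $Y'(\RR)$. Since $f_*[Y'(\RR)]=[Y(\RR)]$, the two genera are
equal.
\end{remark}

\subsection{The intersection complex on real points}

Let $\I$ be the middle perversity intersection complex of $X(\CC)$ with rational
coefficients, shifted so that it restricts to the constant sheaf $\QQ$ in degree
$0$ on $X_{\reg}(\CC)$. We use two standard facts about irreducible complex
varieties.
\begin{enumerate}
\item[(I1)] (Support condition, \cite{GM}.) The sheaves ${\mathcal H}^k(\I)$
vanish for $k<0$. For $k>0$ they are supported on closed algebraic subsets of
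complex dimension less than $n-k$.
\item[(I2)] (Splitting, a consequence of \cite[Th\'eor\`eme 6.2.5]{BBD}.) For
every resolution $\pi\colon Y\to X$, the complex $\I$ is a direct summand of
$R\pi_*\QQ_{Y(\CC)}$ in the derived category.
\end{enumerate}

Let $\iota_Y\colon\I\to R\pi_*\QQ_{Y(\CC)}$ be a split inclusion. Its restriction
to $X_{\reg}(\CC)$ is a non-zero element of
${\rm Hom}(\QQ,R\pi_*\QQ)=H^0(\pi^{-1}X_{\reg}(\CC))=\QQ$. We rescale $\iota_Y$
so that over $X_{\reg}(\CC)$ it is the pull-back map $\pi^*$.

\begin{lemma}\label{support}
Let $U\subset X_{\reg}$ be a dense Zariski open subset defined over $\RR$. Then
the natural map $H^n_c(U(\RR))\to H^n(X(\RR);\I)$ is surjective.
\end{lemma}

\begin{proof}
Put $S=X\setminus U$. By the exact sequence
\[
H^n_c(U(\RR))\to H^n(X(\RR);\I)\to H^n(S(\RR);\I)
\]
and the hypercohomology spectral sequence, it is enough to show that
$H^{n-k}(S(\RR);{\mathcal H}^k(\I))=0$ for all $k\ge0$. The real points of a
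complex algebraic set of dimension $d$ form a semialgebraic set of real dimension
at most $d$. So the restriction of ${\mathcal H}^k(\I)$ to $S(\RR)$ is supported
on a compact polyhedron of dimension less than $n-k$. For $k>0$ this follows from
(I1), and for $k=0$ from $\dim S<n$. Such a sheaf has no cohomology in degree
$n-k$.
\end{proof}

\subsection{Elliptic genus of log resolutions over $\RR$}

\begin{theorem}\label{main}
Let $X$ be a normal real variety and $D$ a $\QQ$-divisor such that $K_X+D$ is
$\QQ$-Cartier and $(X_{\CC},D)$ is Kawamata log-terminal. Let
$\pi\colon Y\to X$ and $\pi'\colon Y'\to X$ be compatibly oriented log
resolutions over $\RR$, and write
\[
K_Y+\Delta=\pi^*(K_X+D),\qquad K_{Y'}+\Delta'=\pi'^*(K_X+D).
\]
Then $\Ell(Y,\Delta;z)=\Ell(Y',\Delta';z)$. Moreover, $Y(\RR)$ and $Y'(\RR)$ have
the same Pontryagin numbers.
\end{theorem}

\begin{proof}
Let $E$ be a simple normal crossing divisor over $\RR$ containing the exceptional
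set of $\pi$. The class of an exceptional prime divisor of $Y_{\CC}$ vanishes off
$E$, hence on $Y(\RR)$ by Lemma \ref{push}. So its factor can be dropped from
(\ref{genus}). The remaining components of $\Delta$ are the strict transforms of
the components of $D$, with the coefficients they have in $D$.

Let $P$ be any monomial of cohomological degree $n$ in the Chern classes and in
the classes of these strict transforms. Write $P(Y)\in H^n(Y(\CC))$ for its value
on $Y$, and similarly for other resolutions and for $X_{\reg}$. By the preceding
paragraph and (\ref{smooth}), both assertions will follow from
\begin{equation}\label{goal}
\langle P(Y),[Y(\RR)]\rangle=\langle P(Y'),[Y'(\RR)]\rangle .
\end{equation}

Choose a resolution $Y_0$, not necessarily orientable, which is an isomorphism
over $X_{\reg}$. Applying a left inverse of $\iota_{Y_0}$ to $P(Y_0)$, we obtain
a class $\beta\in H^n(X(\CC);\I)$ whose restriction to $X_{\reg}(\CC)$ is
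$P(X_{\reg})$. The morphism $\pi$ maps $Y\setminus E$ to $X_{\reg}$ by a local
isomorphism, so $\iota_Y\beta$ and $P(Y)$ both restrict to $\pi^*P(X_{\reg})$ off
$E$. By Lemma \ref{push},
\[
P(Y)|_{Y(\RR)}=(\iota_Y\beta)|_{Y(\RR)}.
\]

Now let $U\subset X_{\reg}$ be a dense open set over which $\pi$ and $\pi'$ are
isomorphisms inducing the same orientation. By Lemma \ref{support}, the class
$\beta|_{X(\RR)}$ is the image of some $b\in H^n_c(U(\RR))$. The morphism
$\iota_Y$, followed by restriction to real points, gives a morphism
\[
\I|_{X(\RR)}\longrightarrow R(\pi|_{Y(\RR)})_*\QQ_{Y(\RR)}
\]
which is the identity over $U(\RR)$. Therefore $(\iota_Y\beta)|_{Y(\RR)}$ is the
extension by zero of $b$ from the open subset $U(\RR)\subset Y(\RR)$, and
\[
\langle P(Y),[Y(\RR)]\rangle=\int_{U(\RR)}b .
\]
The same $\beta$ and $b$ serve for $Y'$, which proves (\ref{goal}).
\end{proof}

Log-terminality was used only to ensure that the series $F_{a_k,z}$ are defined.
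If $D=0$, all components of $\Delta$ are exceptional, and the proof gives the
following.

\begin{cor}\label{cor}
Let $D=0$. For every oriented log resolution $Y$ over $\RR$, crepant or not, one
has $\Ell(Y,\Delta;\frac12)=\varphi(Y(\RR))$. This value is the same for any two
such resolutions which are compatibly oriented. \qed
\end{cor}

\section{Dependence on resolution in general}\label{sec:counter}

\subsection{Two crepant resolutions}

Let $V=\PP^2\times\PP^2$, with coordinates $u=[u_0:u_1:u_2]$, $w=[w_0:w_1:w_2]$
and real structure $(u,w)\mapsto(\bar w,\bar u)$. Then
$V(\RR)=\{(u,\bar u)\}=\CC\PP^2$, which we give its complex orientation. Let
$\PP^1$ have coordinates $[s:t]$ and the standard real structure.

\begin{theorem}\label{counter}
The real projective fourfold
\[
X=\{\,s\,u_1w_1=t\,u_2w_2\,\}\subset V\times\PP^1
\]
is normal, Gorenstein and log-terminal. It has two compatibly oriented projective
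crepant resolutions $Y_+$ and $Y_-$, defined over $\RR$, with
\[
Y_+(\RR)\cong\CC\PP^2\,\#\,\overline{\CC\PP^2},
\qquad
Y_-(\RR)\cong\CC\PP^2\,\#\,\CC\PP^2 .
\]
In particular $\varphi(Y_+(\RR))=0$ and $\varphi(Y_-(\RR))\neq0$, so the genera
differ for every choice of orientations.
\end{theorem}

\begin{proof}
For $j=1,2$ put $A_j=\{u_j=0\}$ and $B_j=\{w_j=0\}$. These four divisors on
$V_{\CC}$ have normal crossings, and conjugation exchanges $A_j$ with $B_j$. The
hypersurface $X$ is irreducible, since its equation is linear in $s,t$ with
coprime coefficients. It is the closure of the graph of the pencil spanned by
$A_1+B_1$ and $A_2+B_2$. The base locus of this pencil is the union of the four
irreducible surfaces
\begin{equation}\label{base}
A_1\cap A_2,\qquad B_1\cap B_2,\qquad A_1\cap B_2,\qquad B_1\cap A_2 .
\end{equation}
Its only real point is $o=([1:0:0],[1:0:0])$. The singular locus of $X$ is given
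by
\[
u_1w_1=u_2w_2=su_1=sw_1=tu_2=tw_2=0
\]
and has dimension $1$. Being a hypersurface in a smooth variety, $X$ is therefore
Gorenstein and normal. Its smooth real locus is $\CC\PP^2\setminus\{o\}$, which is
connected and oriented.

\emph{The resolutions.} The first two surfaces in (\ref{base}) are transversal and
conjugate. Blowing up the product of their ideals, which amounts to blowing them
up in either order, gives a smooth real variety $V_+$. Over $\CC$ the exceptional
divisors $G_1,G_2$ and the strict transforms $A_j',B_j'$ have normal crossings,
and $A_1'\cap A_2'=B_1'\cap B_2'=\emptyset$. Hence the strict transforms
$A_1'\cap B_2'$ and $B_1'\cap A_2'$ of the other two surfaces are smooth and
disjoint. They are conjugate, so they have no real points. Blowing them up gives a
smooth real variety $Y_+$ with $Y_+(\RR)=V_+(\RR)$.

Over $\CC$ the morphism $Y_+\to V$ has exactly four exceptional prime divisors;
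let $G$ be their sum. For $j=1,2$ the pull-back of $A_j+B_j$ is $G$ plus the strict
transform of $A_j+B_j$, and these two strict transforms are disjoint. So the pencil
defines a morphism on $Y_+$, and $Y_+\to V$ factors through a resolution
$\pi_+\colon Y_+\to X$.

The morphism $X\to V$ also has four exceptional prime divisors, namely the products
of the surfaces (\ref{base}) with $\PP^1$. Their strict transforms account for all
four components of $G$. Thus $\pi_+$ contracts no divisor, and
$K_{Y_+}=\pi_+^*K_X$. In particular $X$ has canonical, hence log-terminal,
singularities.

Interchanging $A_2$ and $B_2$ in this construction does not change the pencil. It
gives a variety $V_-$, in which the last two surfaces in (\ref{base}) are blown up,
and a second crepant resolution $Y_-\to X$ with $Y_-(\RR)=V_-(\RR)$.

\emph{The real loci.} The maps $V_\pm(\RR)\to\CC\PP^2$ are diffeomorphisms away
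from $o$. Over the chart $u_0=w_0=1$ we have
\[
V_+={\rm Bl}_0\,\CC^2_{(u_1,u_2)}\times{\rm Bl}_0\,\CC^2_{(w_1,w_2)},
\qquad
V_-={\rm Bl}_0\,\CC^2_{(u_1,w_2)}\times{\rm Bl}_0\,\CC^2_{(w_1,u_2)} .
\]
In both cases conjugation exchanges the factors, so the real locus projects
diffeomorphically onto the first factor. Thus $V_+(\RR)$ is the complex blow-up of
$\CC\PP^2$ at $o$ in the coordinates $(u_1,u_2)$, and $V_-(\RR)$ is the complex
blow-up in the coordinates $(u_1,\bar u_2)$. The orientation of
$\CC\PP^2\setminus\{o\}$ extends to both. The first coordinate system is positively
oriented, so the blow-up adds a summand $\overline{\CC\PP^2}$. The second is
negatively oriented, so it adds a summand $\CC\PP^2$. The signatures are $0$
and $2$.
\end{proof}

\subsection{Normal crossings over $\CC$ only}

One might try to save (a) by admitting those resolutions whose complexifications
are log resolutions. This fails even for a smooth variety.

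\begin{example}\label{pair}
Take $V$ as above and $D=\frac12(A_1+B_1)$. Compare the identity of $V$ with the
resolution $V_+\to V$, for which
\[
\Delta=\tfrac12(A_1'+B_1')-\tfrac12(G_1+G_2).
\]
Both are log resolutions of the log-terminal pair $(V,D)$ over $\CC$. At
$z=\frac12$ and $q=0$ one has
\[
F_{a,1/2}(x)=1+\ii\cot\tfrac{\pi a}{2}\,\tanh\tfrac x2 .
\]
The classes of two conjugate divisors restrict to opposite classes $\pm d$ on the
real locus. Here $a$ is $\frac12$ or $\frac32$, so each conjugate pair contributes
to $\sqrt{\E}$ the factor
\[
\bigl(1+\tanh^2\tfrac d2\bigr)^{1/2}=1+\tfrac18d^2+\cdots .
\]

Let $h$ be the class of a line on $\CC\PP^2$, and $e$ the class of the exceptional
curve on its blow-up $V_+(\RR)$. Then $A_1$, $A_1'$ and $G_1$ restrict to $h$,
$h-e$ and $e$, whose squares are $1$, $0$ and $-1$. Hence at $q=0$
\[
\Ell(V,D;\tfrac12)=\tfrac14+\tfrac18=\tfrac38,
\qquad
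\Ell(V_+,\Delta;\tfrac12)=0+\tfrac18(0-1)=-\tfrac18 .
\]
Near its real points the exceptional divisor $G_1+G_2$ has the form $x^2+y^2=0$.
The conclusion of Lemma \ref{push} fails for it, since $e\neq0$.
\end{example}

\begin{remark}
Like \cite[Theorem 3.7]{L}, Theorem \ref{main} compares oriented resolutions and
does not assert that one exists. Theorem \ref{counter} does not conflict with the
invariance of $\varphi$ under the real and complex flops of \cite{Totaro}, which
concerns locally trivial families of threefold nodes. The fourfold $X$ has such
nodes along $\{o\}\times\PP^1$ for $st\neq0$, but they degenerate at $s=0$ and at
$t=0$.
\end{remark}

\end{document}
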